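\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\title{Permanents of Random Matrices with Vanishing Mean:\\
  A Short Proof via the Product of All Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
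  Ji, Jin and Lu showed that the permanent of a random matrix can be
  approximated in deterministic quasi-polynomial time when its i.i.d.\ complex
  entries have unit variance, a finite third moment, and mean of modulus at
  least $\ln^{-c} n$ for some $c < 1/8$.
  The difficult part of their proof is to show that the permanent is rarely
  small.
  We obtain this lower bound by comparing the permanent with a product of $n^2$
  independent factors, one for each entry.
  The comparison reduces to the binomial theorem, and the product is bounded by
  taking its logarithm.

  The proof is self-contained and works for every $c < 1/2$.
  It also gives a linear time estimate with relative error $n^{-\kappa}$ for
  every $\kappa < 1/2$, and hence a PTAS.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Valiant proved that computing the permanent exactly is
$\#\mathsf{P}$-hard~\cite{Val79}, so it is natural to ask instead for an
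approximation with relative error $\eps$.
For non-negative matrices, the randomized algorithm of Jerrum, Sinclair and
Vigoda finds one in polynomial time~\cite{JSV04}.
For complex matrices the terms of the permanent may cancel, and a small additive
error need not be a small relative error.

Random complex matrices are of particular interest because of BosonSampling.
The evidence of Aaronson and Arkhipov for its classical hardness relies on the
conjecture that the permanent of a centered Gaussian matrix is hard to
approximate on average~\cite{AA13}.
Eldar and Mehraban~\cite{EM18} discovered that a vanishing bias can already make
the problem tractable.
Using Barvinok's interpolation method~\cite{Bar16}, they handled certain means of
order $1/\operatorname{polyloglog}(n)$ in quasi-polynomial time.
Ji, Jin and Lu~\cite{JJL21} then handled every mean $\mu$ with
$\abs{\mu} \ge \ln^{-c} n$, where $c < 1/8$, and every entry distribution with
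unit variance and a finite third moment.

More recently, Koehler and Leung~\cite{KL26} reached polynomially small means
under stronger assumptions on the entries.
They combine Jensen's formula with a reweighted second moment to obtain zero-free
regions, down to means of about $n^{-1/3}$ for complex Gaussian entries and
about $n^{-1/4}$ for subexponential entries.
These assumptions exclude the heavy tails allowed in~\cite{JJL21}.

\subsection{Our results}

We give a short proof of the main theorem of~\cite{JJL21} and of its two
corollaries.
The statements are Theorem~\ref{thm:main} and Corollaries~\ref{cor:linear}
and~\ref{cor:ptas}.
The algorithm in the theorem is that of Ji, Jin and Lu: expand the permanent
around the mean matrix and keep the terms of low degree.
The variance computation that controls the discarded terms is also theirs.
What we replace is the lower bound on the permanent, and this has three
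consequences.

Firstly, most of the analysis disappears.
In~\cite{JJL21}, each term of the expansion is approximated by an elementary
symmetric polynomial of the column sums, and then by a Hermite polynomial.
This requires Newton's identities, a third moment inequality for sums,
concentration of power sums, estimates for Hermite polynomials, and an induction
that tracks the error through the recursion.
We use none of these, and we do not study zeros.
We compare the whole permanent of $\bm{R} = (r_{ij})$ with a single product,
\begin{equation}
  \label{eq:idea}
  \frac{\Per(\bm{R})}{n!\,\mu^n} \approx
  \prod_{i,j=1}^n \Bigl( 1 + \frac{r_{ij} - \mu}{n\mu} \Bigr).
\end{equation}
Both sides are multilinear in the centered entries.
Their mean-square distance therefore depends only on $n$ and $\abs{\mu}$, and it
can be computed exactly.
The right side is rarely small, because the logarithm of its modulus is a sum of
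independent terms.

Secondly, the range $c < 1/8$ widens to $c < 1/2$.
Lastly, the right side of \eqref{eq:idea} is itself a linear time estimate.
Its relative error is at most $n^{-\kappa}$ for any $\kappa < 1/2$, whereas the
corresponding result in~\cite{JJL21} requires $\kappa < 1/8 - c$.

The comparison \eqref{eq:idea} has several precedents.
That a random permanent is governed by the sum of its entries goes back to limit
theorems such as those of Janson for perfect matchings~\cite{Jan94} and of
Rempa{\l}a and Weso{\l}owski~\cite{RW99,RW04}, who used orthogonal expansions.
The symmetric polynomials of~\cite{JJL21} are the homogeneous parts of the
product of the column averages, an approximation also studied for deterministic
matrices~\cite{Roo16}.
Koehler and Leung~\cite{KL26} compare the left side of \eqref{eq:idea} with
$\exp\bigl(\sum_{i,j}(r_{ij}-\mu)/(n\mu)\bigr)$.
Using a product $\prod(1+w)$ in place of an exponential is a classical device,
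found for example in McLeish's central limit theorem~\cite{McL74} and, with one
factor per cycle, in the work of Aizenman, Lebowitz and Ruelle on spin
glasses~\cite{ALR87}.
Our contribution is the observation that taking one factor per entry, and
keeping the product whole, reduces the lower bound to two short computations.

The argument does not reach polynomially small means, since our bound on the
error in \eqref{eq:idea} grows exponentially with $\abs{\mu}^{-2}$.
We leave open whether such means can be handled with only a third moment.

Section~\ref{sec:prelim} fixes the notation and expands the permanent.
Section~\ref{sec:main} derives the results from three lemmas, which are proved
in Sections~\ref{sec:estimate} and~\ref{sec:lower}.

\section{Preliminary}
\label{sec:prelim}

Throughout, $n \ge 2$, $[n] = \{1, \ldots, n\}$,
$n^{\underline{k}} = n!/(n-k)!$, and $\bm{J}$ is the $n \times n$ all-ones
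matrix.
A \emph{$k$-matching} is a set of $k$ positions in $[n]^2$, no two of which share
a row or a column.
There are $\binom{n}{k} n^{\underline{k}}$ of them.

\begin{definition}
  \label{def:model}
  Fix a constant $\rho < \infty$.
  For $\mu \in \C$, we write $\bm{R} \sim \mathcal{M}_{n,\mu}$ if
  $\bm{R} = (r_{ij})$ is an $n \times n$ matrix of i.i.d.\ complex random
  variables with
  \[
    \Ex\, r_{ij} = \mu, \qquad
    \Ex \abs{r_{ij} - \mu}^2 = 1, \qquad
    \Ex \abs{r_{ij} - \mu}^3 \le \rho.
  \]
\end{definition}

Running times count arithmetic operations on complex numbers.
As in~\cite{JJL21}, the algorithms may use the value of $\mu$.
Remark~\ref{rem:mean} shows that the main theorem also holds without this
convention.

For $\mu \ne 0$, put
\[
  s \triangleq \abs{\mu}^{-2}, \qquad
  \bm{X} = (x_{ij}) \triangleq \bm{R}/\mu - \bm{J}, \qquad
  x_S \triangleq \prod_{(i,j) \in S} x_{ij} \quad \text{for } S \subseteq [n]^2.
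\]
The $x_{ij}$ are independent, with $\Ex\, x_{ij} = 0$, $\Ex\abs{x_{ij}}^2 = s$
and $\Ex\abs{x_{ij}}^3 \le \rho s^{3/2}$.
Consequently the monomials $x_S$ are orthogonal:
\begin{equation}
  \label{eq:orth}
  \Ex\bigl[ x_S\, \overline{x_T} \bigr] =
  \begin{cases}
    s^{\abs{S}}, & S = T,\\
    0, & S \ne T.
  \end{cases}
\end{equation}
Indeed, the expectation factors over positions, and a position lying in exactly
one of $S$ and $T$ contributes the factor $0$.

The following expansion is standard~\cite{RW04,EM18,JJL21}.

\begin{lemma}
  \label{lem:expansion}
  For $0 \le k \le n$, let
  $F_k \triangleq \frac{1}{n^{\underline{k}}} \sum_M x_M$, where $M$ ranges over
  the $k$-matchings.
  Then $\Ex\abs{F_k}^2 = s^k/k!$, and for all $u, y \in \C$,
  \[
    \Per(u\bm{J} + y\bm{X}) = n! \sum_{k=0}^n F_k\, u^{n-k} y^k.
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:orth},
  $\Ex\abs{F_k}^2 = \binom{n}{k} n^{\underline{k}}\, s^k / (n^{\underline{k}})^2
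  = s^k/k!$.
  For the identity, multiply out $\prod_i (u + y x_{i,\pi(i)})$ for each
  permutation $\pi$.
  A $k$-matching $M$ extends to $(n-k)! = n!/n^{\underline{k}}$ permutations,
  each of which contributes $u^{n-k} y^k x_M$.
\end{proof}

\section{Main Result}
\label{sec:main}

We work with the normalized permanent, its truncation, and the product from
\eqref{eq:idea}:
\[
  F \triangleq \frac{\Per(\bm{R})}{n!\,\mu^n} = \sum_{k=0}^n F_k, \qquad
  F_{\le t} \triangleq \sum_{k=0}^{\min(t,n)} F_k, \qquad
  G \triangleq \prod_{i,j=1}^n \Bigl( 1 + \frac{x_{ij}}{n} \Bigr).
\]

\begin{theorem}
  \label{thm:main}
  Fix $c \in (0, \frac12)$.
  There is a deterministic algorithm $\mathcal{P}$, running in time
  $n^{\mathcal{O}(\ln n + \ln\frac{1}{\eps})}$, such that for every
  $\eps \in (0,1)$ and $\bm{R} \sim \mathcal{M}_{n,\mu}$ with
  $\abs{\mu} \ge \ln^{-c} n$,
  \[
    \Pr\biggl( \Per(\bm{R}) \ne 0 \ \text{ and }\
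    \abs{1 - \frac{\mathcal{P}(\bm{R}, \eps)}{\Per(\bm{R})}} \le \eps \biggr)
    \ge 1 - o(1).
  \]
  The $o(1)$ term depends only on $n$, $c$ and $\rho$.
\end{theorem}

\begin{proof}
  The algorithm sets $t = \lceil \log_2 (n/\eps) \rceil$ and outputs
  $n!\,\mu^n F_{\le t}$.
  It does so by listing all matchings of size at most $t$, which takes time
  $n^{\mathcal{O}(t)}$.

  Consider the three inequalities
  \begin{equation}
    \label{eq:three}
    \abs{F - F_{\le t}} \le \tfrac{\eps}{2}\, n^{-1/4}, \qquad
    \abs{F - G} \le \tfrac12\, n^{-1/4}, \qquad
    \abs{G} \ge n^{-1/4}.
  \end{equation}
  The last two give $\abs{F} \ge \frac12 n^{-1/4} > 0$.
  The first then gives $\abs{F - F_{\le t}} \le \eps\abs{F}$, which is the
  required guarantee.

  It remains to bound the probability that \eqref{eq:three} fails.
  Lemmas~\ref{lem:tail} and~\ref{lem:compare} give
  \[
    \Ex\abs{F - F_{\le t}}^2 \le \frac{\eps^2 e^{4s}}{n^2}, \qquad
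    \Ex\abs{F - G}^2 \le \frac{s^2 e^s}{n}.
  \]
  Apply Markov's inequality to these two bounds, and Lemma~\ref{lem:lower} with
  $\gamma = 1/4$ to $G$.
  The failure probability is then at most
  \[
    \frac{4e^{4s}}{n^{3/2}} + \frac{4s^2e^s}{n^{1/2}}
    + \frac{8\rho s^{3/2}}{n} + \frac{4(\sqrt{s} + s)}{\ln n}.
  \]
  This expression is increasing in $s$ and does not involve $\eps$.
  It is $o(1)$ because $s \le \ln^{2c} n = o(\ln n)$.
\end{proof}

Since $G$ is easy to compute, it can also serve as the output when an inverse
polynomial error suffices.

\begin{corollary}
  \label{cor:linear}
  Fix $c, \kappa \in (0, \frac12)$, and let $\bm{R} \sim \mathcal{M}_{n,\mu}$
  with $\abs{\mu} \ge \ln^{-c} n$.
  The number $n!\,\mu^n G$ can be computed in time $\mathcal{O}(n^2)$, and with
  probability $1 - o(1)$ it approximates $\Per(\bm{R})$ with relative error at
  most $n^{-\kappa}$.
\end{corollary}

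\begin{proof}
  Choose $\gamma > 0$ with $\kappa + \gamma < \frac12$.
  By Lemma~\ref{lem:compare}, Markov's inequality and Lemma~\ref{lem:lower},
  with probability $1 - o(1)$ we have $\abs{F - G} \le \frac12 n^{-\kappa-\gamma}$
  and $\abs{G} \ge n^{-\gamma}$.
  Then $\abs{F} \ge \frac12 n^{-\gamma}$, so
  $\abs{F - G} \le n^{-\kappa} \abs{F}$.
\end{proof}

The passage to a polynomial-time approximation scheme (PTAS) is the same as
in~\cite{JJL21}.

\begin{corollary}
  \label{cor:ptas}
  Fix $c \in (0, \frac12)$.
  For $\bm{R} \sim \mathcal{M}_{n,\mu}$ with $\abs{\mu} \ge \ln^{-c} n$, the
  permanent has a deterministic PTAS that succeeds with probability $1 - o(1)$
  over $\bm{R}$.
\end{corollary}

\begin{proof}
  If $\eps \ge n^{-1/3}$, use Corollary~\ref{cor:linear} with $\kappa = 1/3$.
  Otherwise $n < \eps^{-3}$, and Ryser's formula gives the exact permanent in
  time $2^{\mathcal{O}(n)} \le 2^{\mathcal{O}(\eps^{-3})}$.
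\end{proof}

\begin{remark}[Unknown mean]
  \label{rem:mean}
  Theorem~\ref{thm:main} remains true if the algorithm uses the average $m$ of
  the entries in place of $\mu$.
  Write $m = \mu(1 + \eta)$, where $\eta = n^{-2}\sum_{i,j} x_{ij}$.
  By Lemma~\ref{lem:expansion}, the output is now $n!\,\mu^n \sum_{j \le t} p_j$,
  where
  \[
    \sum_{j} p_j y^j \triangleq
    \frac{\Per\bigl(m\bm{J} + y(\bm{R} - m\bm{J})\bigr)}{n!\,\mu^n}
    = \sum_{k=0}^n F_k\, (1 + \eta - \eta y)^{n-k} y^k.
  \]
  Since $\sum_j p_j = F$, we have
  \[
    \Bigl\vert F - \sum_{j \le t} p_j \Bigr\vert
    \le 2^{-t} \sum_j 2^j \abs{p_j}
    \le \frac{\eps}{n} \cdot (1 + 3\abs{\eta})^n \cdot \sum_{k=0}^n 2^k \abs{F_k}.
  \]
  Here $\Ex\abs{n\eta} \le \sqrt{s}$ and
  $\Ex\abs{F_k} \le \sqrt{s^k/k!} \le 4^{-k} e^{8s}$.
  By Markov's inequality, with probability $1 - o(1)$ we have
  $\abs{n\eta} \le \frac{1}{12}\ln n$ (so $m \ne 0$) and
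  $\sum_k 2^k\abs{F_k} \le n^{1/4}$.
  The error is then at most $\eps n^{-1/2}$, which for $n \ge 16$ replaces the
  first inequality in \eqref{eq:three}.
\end{remark}

\section{Estimation with Truncation and Product of Entries}
\label{sec:estimate}

Both approximations of $F$ are controlled by orthogonality alone.
We begin with the truncation.

\begin{lemma}
  \label{lem:tail}
  For every integer $t \ge 0$, we have
  $\Ex\abs{F - F_{\le t}}^2 \le 4^{-t} e^{4s}$.
\end{lemma}

\begin{proof}
  The $F_k$ are pairwise orthogonal by \eqref{eq:orth}, so
  Lemma~\ref{lem:expansion} gives
  \[
    \Ex\abs{F - F_{\le t}}^2 = \sum_{t < k \le n} \frac{s^k}{k!}
    \le 4^{-t} \sum_{k \ge 0} \frac{(4s)^k}{k!} = 4^{-t} e^{4s}. \qedhere
  \]
\end{proof}

The next lemma is the precise form of \eqref{eq:idea}.

\begin{lemma}
  \label{lem:compare}
  We have $\Ex\abs{F - G}^2 \le s^2 e^s / n$.
\end{lemma}

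\begin{proof}
  The $F_k$ are orthogonal and the factors of $G$ are independent, so
  \[
    \Ex\abs{F}^2 = \sum_{k=0}^n \frac{s^k}{k!} \le e^s, \qquad
    \Ex\abs{G}^2 = \Bigl( 1 + \frac{s}{n^2} \Bigr)^{n^2} \le e^s.
  \]
  For the cross term, expand $G = \sum_{S \subseteq [n]^2} n^{-\abs{S}} x_S$.
  By \eqref{eq:orth}, only the monomials common to $F$ and $G$ contribute, and
  these are indexed by the matchings.
  A $k$-matching has coefficient $1/n^{\underline{k}}$ in $F$ and $1/n^k$ in $G$.
  Hence
  \[
    \Ex\bigl[ F\,\overline{G} \bigr]
    = \sum_{k=0}^n \binom{n}{k} n^{\underline{k}} \cdot
      \frac{s^k}{n^{\underline{k}}\, n^k}
    = \Bigl( 1 + \frac{s}{n} \Bigr)^n
    \ge e^{s - s^2/(2n)}
    \ge e^s \Bigl( 1 - \frac{s^2}{2n} \Bigr),
  \]
  where we used $\ln(1+v) \ge v - v^2/2$ and $e^{-v} \ge 1 - v$ for $v \ge 0$.
  Therefore
  \[
    \Ex\abs{F - G}^2
    = \Ex\abs{F}^2 + \Ex\abs{G}^2 - 2\Re \Ex\bigl[ F\,\overline{G} \bigr]
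    \le \frac{s^2 e^s}{n}. \qedhere
  \]
\end{proof}

\section{Lower Bound of the Product}
\label{sec:lower}

Finally, we show that $G$ is rarely small.
This is the only use of the third moment, which keeps every factor of $G$ away
from zero.

\begin{lemma}
  \label{lem:lower}
  For every $\gamma > 0$,
  \[
    \Pr\bigl( \abs{G} < n^{-\gamma} \bigr)
    \le \frac{8\rho s^{3/2}}{n} + \frac{\sqrt{s} + s}{\gamma \ln n}.
  \]
\end{lemma}

\begin{proof}
  Let $w_{ij} = x_{ij}/n$.
  By Markov's inequality and a union bound, the probability that some
  $\abs{w_{ij}}$ exceeds $\frac12$ is at most
  $8 \sum_{i,j} \Ex\abs{w_{ij}}^3 \le 8\rho s^{3/2}/n$.

  For $\abs{w} \le \frac12$, the power series of the logarithm gives
  \[
    \ln\abs{1 + w} \ge \Re w - \sum_{k \ge 2} \frac{\abs{w}^k}{2}
    \ge \Re w - \abs{w}^2.
  \]
  So if all $\abs{w_{ij}} \le \frac12$, then $\abs{G} \ge e^{-Y}$, where
  \[
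    Y \triangleq \Bigl\vert \sum_{i,j} w_{ij} \Bigr\vert
    + \sum_{i,j} \abs{w_{ij}}^2.
  \]
  By \eqref{eq:orth},
  $\Ex\bigl\vert \sum_{i,j} w_{ij} \bigr\vert^2 = \sum_{i,j} \Ex\abs{w_{ij}}^2 = s$,
  so $\Ex\, Y \le \sqrt{s} + s$.
  Markov's inequality gives
  $\Pr(Y > \gamma \ln n) \le (\sqrt{s} + s)/(\gamma \ln n)$.
  Adding the two probabilities proves the lemma.
\end{proof}

\begin{thebibliography}{ALR87}

\bibitem[AA13]{AA13}
S.~Aaronson and A.~Arkhipov.
\newblock The computational complexity of linear optics.
\newblock {\em Theory of Computing}, 9:143--252, 2013.

\bibitem[ALR87]{ALR87}
M.~Aizenman, J.~L. Lebowitz, and D.~Ruelle.
\newblock Some rigorous results on the Sherrington--Kirkpatrick spin glass model.
\newblock {\em Communications in Mathematical Physics}, 112:3--20, 1987.

\bibitem[Bar16]{Bar16}
A.~Barvinok.
\newblock Computing the permanent of (some) complex matrices.
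\newblock {\em Foundations of Computational Mathematics}, 16:329--342, 2016.

\bibitem[EM18]{EM18}
L.~Eldar and S.~Mehraban.
\newblock Approximating the permanent of a random matrix with vanishing mean.
\newblock In {\em FOCS}, 2018. arXiv:1711.09457.

\bibitem[Jan94]{Jan94}
S.~Janson.
\newblock The numbers of spanning trees, Hamilton cycles and perfect matchings
  in a random graph.
\newblock {\em Combinatorics, Probability and Computing}, 3:97--126, 1994.

\bibitem[JJL21]{JJL21}
Z.~Ji, Z.~Jin, and P.~Lu.
\newblock Approximating permanent of random matrices with vanishing mean: made
  better and simpler.
\newblock In {\em SODA}, 2021. arXiv:1911.11962.

\bibitem[JSV04]{JSV04}
M.~Jerrum, A.~Sinclair, and E.~Vigoda.
\newblock A polynomial-time approximation algorithm for the permanent of a
  matrix with nonnegative entries.
\newblock {\em Journal of the ACM}, 51:671--697, 2004.

\bibitem[KL26]{KL26}
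F.~Koehler and P.~K. Leung.
\newblock Approximating the permanent of a random matrix with polynomially small
  mean: zeros and universality.
\newblock arXiv:2604.01367, 2026.

\bibitem[McL74]{McL74}
D.~L. McLeish.
\newblock Dependent central limit theorems and invariance principles.
\newblock {\em Annals of Probability}, 2:620--628, 1974.

\bibitem[Roo16]{Roo16}
B.~Roos.
\newblock New permanent approximation inequalities via identities.
\newblock arXiv:1612.03702, 2016.

\bibitem[RW99]{RW99}
G.~A. Rempa{\l}a and J.~Weso{\l}owski.
\newblock Limiting behavior of random permanents.
\newblock {\em Statistics \& Probability Letters}, 45:149--158, 1999.

\bibitem[RW04]{RW04}
G.~A. Rempa{\l}a and J.~Weso{\l}owski.
\newblock Limit theorems for random permanents with exchangeable structure.
\newblock {\em Journal of Multivariate Analysis}, 91:224--239, 2004.

\bibitem[Val79]{Val79}
L.~G. Valiant.
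\newblock The complexity of computing the permanent.
\newblock {\em Theoretical Computer Science}, 8:189--201, 1979.

\end{thebibliography}

\end{document}
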